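\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,geometry,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cum}{cum}
\newcommand{\Rl}{\mathbb{R}^3_\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{Result #1.}\ \slshape}{\par\medskip}

\begin{document}

\title{Noncommutative gauge theories on $\Rl$:\\ Non-perturbatively finite models without harmonic term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'er\'e, Juri\'c and Wallet found a family of gauge theories on $\Rl$, with a mass term and a harmonic term, whose ribbon amplitudes are all finite. We show that these gauge-fixed models are finite beyond perturbation theory, at every coupling, and that the harmonic term can be dropped. The exact correlation functions and all their Taylor remainders are bounded uniformly in the radius $j$ of the fuzzy spheres, and the perturbation series is Borel summable uniformly in $j$. We then determine when the vacuum energy can be summed over $j$. Without harmonic term and for the canonical trace, we prove that the limit $j\to\infty$ exists at every coupling and is not Gaussian. For the pure commutator interaction, this requires a uniqueness theorem for a one-dimensional system with inverse-square forces. Finally, we remove the mass from the commutator model. Although the propagator then diverges, the exact measures have limit points modulo constant fields, and these are Gibbs measures for the massless action.
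\end{abstract}

\section{Introduction}

Field theories on noncommutative spaces \cite{Connes} are studied in part because a quantum structure of space-time \cite{DFR} might soften their short distance behavior. On Moyal spaces this hope meets the UV/IR mixing \cite{MRS}. For the scalar $\phi^4$ theory, the mixing is cured by a harmonic term \cite{GW}. In two dimensions the resulting model has been constructed beyond perturbation theory, first at small coupling \cite{Wang} and then at any coupling \cite{SWW}. Much less is known about noncommutative gauge theories, for which we refer to the review \cite{HMW}.

The space $\Rl$ \cite{HLS}, a direct sum of fuzzy spheres labelled by $j\in\frac{\mathbb N}{2}$, is more tractable. Its matrix basis was built in \cite{VW} and applied to gauge theories at one loop in \cite{GVW}. G\'er\'e, Juri\'c and Wallet \cite{GJW} then noticed that a harmonic term is gauge invariant on $\Rl$. They considered actions with a mass parameter $M>0$, a harmonic parameter $\mu>0$ and an anticommutator coupling $\Omega\ge0$. In the gauge $\Phi_3=\theta_3$, they proved that each ribbon amplitude is finite and stays so when $j\to\infty$. At $\Omega=\frac13$, Wallet \cite{Wallet} expressed the partition function $Z_j$ of each sphere as a ratio of determinants, and left open the summation of $\sum_j\ln Z_j$. To our knowledge, these are the strongest results on this family. They give no bound uniform in $j$ on the exact correlation functions, and the power counting of \cite{GJW} rests on $\mu>0$.

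In this paper, we prove finiteness for the exact theory, and we remove first the harmonic term and then the mass. The main results are the following.
\begin{enumerate}[A)]
\item For $M>0$, $\mu\ge0$, $\Omega\ge0$ and any coupling, the correlation functions and their Taylor remainders obey bounds uniform in $j$. The perturbation series is Borel summable uniformly in $j$.
\item The sum $\sum_j\ln Z_j$ converges for $\mu>0$ and the weighted traces of \cite{GJW,Wallet}. For $\mu>0$ and the canonical trace it needs one explicit logarithmic counterterm. It diverges for $\mu=0$.
\item For $\mu=0$ and the canonical trace, the limit $j\to\infty$ exists at any coupling and is not Gaussian. For $\mu>0$, by contrast, all correlation functions tend to zero.
\item For $\mu=\Omega=0$, this limit theory has non-Gaussian limit points when $M\to0$.
\end{enumerate}

The interaction is not convex in general, and the kinetic term is not unitarily invariant. The known analyses of invariant commutator models \cite{KKN,GMS} therefore do not apply. We start from the Brascamp--Lieb inequality \cite{BL}, a familiar tool for convex matrix models, which can be used here one field at a time. Remainders are estimated by integration by parts, as is customary in constructive field theory. Complex couplings are reached with Rivasseau's loop vertex expansion \cite{Riv} (see \cite{GK} for the cumulants of the invariant one-matrix model) and an argument of Fruchard and Zhang \cite{FZ}. The uniqueness proof adapts an idea of Bricmont, Lebowitz and Pfister \cite{BLP} to a situation where the boundary energy is unbounded.

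Section \ref{s2} recalls the models and fixes the notation. Section \ref{s3} contains the analysis: Results A and B are derived in subsections \ref{s31}--\ref{s34}, Result C in subsections \ref{s35} and \ref{s36}, and Result D in subsection \ref{s37}. Their scope is discussed in section \ref{s4}. Two technical estimates are proved in the appendices.

\section{Noncommutative gauge theories on $\Rl$}\label{s2}

\subsection{The algebra and the classical actions}

We follow \cite{VW,GJW} and take $\lambda>0$. One has
\begin{equation}
\Rl=\bigoplus_{j\in\frac{\mathbb N}{2}}\mathbb M_{2j+1}(\mathbb C),\qquad \Tr\Phi=8\pi\lambda^3\sum_jw(j)\tr\Phi^j ,
\end{equation}
where $\Phi^j=(\Phi^j_{kl})_{-j\le k,l\le j}$ is the $j$-th block of $\Phi$. The weight is $w(j)=1$ for the canonical trace, and $w(j)=j+1$ or $2j+1$ for the weighted traces of \cite{GJW} and \cite{Wallet}. On the $j$-th block, $x^2$ equals $\lambda^2j(j+1)$ and $\theta_3=x_3/\lambda^2$ is diagonal with entries $k/\lambda$.

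The fields are the hermitean covariant coordinates $\Phi_1,\Phi_2,\Phi_3$, on which the gauge group acts by conjugation. The actions of \cite{GJW} are
\begin{equation}\label{classical}
S_\Omega=\frac1{g^2}\Tr\Big(\sum_{\alpha,\beta}\big(-[\Phi_\alpha,\Phi_\beta]^2+\Omega\{\Phi_\alpha,\Phi_\beta\}^2\big)+(M+\mu x^2)\sum_\alpha\Phi_\alpha^2\Big).
\end{equation}
We assume $M>0$, $\Omega\ge0$ and $\mu\ge0$. The blocks do not interact, so the functional measure is a product over $j$.

\subsection{Gauge-fixing and matrix models}

In \cite{GJW} one imposes $\Phi_3=\theta_3$, and the ghosts decouple. This leaves $d=2$ fields. The condition also freezes the spectrum of $\Phi_3$, which is gauge invariant, so it is of interest to treat as well the integral over all $d=3$ fields. That integral needs no gauge-fixing, since the gauge group of a block is compact. We cover
\begin{equation}\label{cases}
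d=2\ \text{ with }\mu\ge0,\qquad\text{and}\qquad d=3\ \text{ with }\mu>0 .
\end{equation}

Set $N=2j+1$, $h=h_j=g^2/(8\pi\lambda^3w(j))$ and $\Phi^j_\alpha=\sqrt h\,\phi_\alpha$. We write $|A|_p$ for the Schatten norms, so that $|A|_2^2=\tr A^\dag A$. Up to a constant, the action of the $j$-th block is
\begin{equation}\label{action}
S=\sum_{\alpha=1}^d\sum_{k,l}\Lambda_{kl}|\phi_{\alpha,kl}|^2+hV,\qquad
V=\sum_{\alpha,\beta=1}^d\big(|[\phi_\alpha,\phi_\beta]|_2^2+\Omega|\{\phi_\alpha,\phi_\beta\}|_2^2\big).
\end{equation}
For $d=2$ one finds\footnote{This expression follows directly from \eqref{classical} and agrees with \cite{Wallet}. For $\Omega\neq1$ it differs from the spectrum printed in section 4 of \cite{GJW}.}
\begin{equation}\label{Lambda}
\Lambda_{kl}=M+\mu\lambda^2j(j+1)+\frac2{\lambda^2}\big((k-l)^2+\Omega(k+l)^2\big),
\end{equation}
while for $d=3$ the last term is absent. Let $P_j$ be the probability measure proportional to $e^{-S}d\phi$. Its expectation and $L^p$ norms are denoted by $\av\cdot$ and $\|\cdot\|_p$, and $\av\cdot_0$ refers to $h=0$. For $e=(\alpha,k,l)$ we put $\phi_e=\phi_{\alpha,kl}$ and $\bar e=(\alpha,l,k)$. The propagator is
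\begin{equation}
\av{\phi_e\phi_{e'}}_0=\delta_{e'\bar e}\,C_e,\qquad C_e=C_{kl}=\frac1{2\Lambda_{kl}} .
\end{equation}

The letter $K$ denotes constants which may change from line to line. Unless otherwise stated, they depend only on $M,\mu,\Omega,\lambda$, and they never depend on $j$. In both cases \eqref{cases}, using $|k-l|\le2j$ when $d=3$, one has
\begin{equation}\label{decay}
C_{kl}\le Ku(k-l)^2,\qquad u(m):=\frac1{1+|m|},\qquad\text{hence}\qquad \tau:=\max_k\sum_lC_{kl}\le K .
\end{equation}
We also use the convolutions $u_2=u*u$ and $u_3=u*u*u$ on $\mathbb Z$. By Young's inequality, $u$, $u_2$ and $u_3$ belong to $\ell^p(\mathbb Z)$ for all $1<p\le\infty$.

\section{Non-perturbative analysis}\label{s3}

\subsection{Ribbon amplitudes without harmonic term}\label{s31}

We first explain on diagrams why $\mu>0$ is not needed. Take a connected ribbon diagram with at least one external leg, $I$ internal ribbons and $L$ closed index lines. Fix the external indices. Apart from the vertex constants, the amplitude $\mathbb A$ is a sum over $L$ indices of a product of $I$ factors $C_{kl}$.

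Form the graph whose nodes are the index lines and whose edges are the internal ribbons. Each of its components contains an open line. Indeed, a component made of closed lines would contain, with one corner of a vertex, all four corners. It would then exhaust the diagram, which is impossible since there is an external leg. We can thus choose a forest of $L$ edges joining each closed line to an open one. Bounding the other propagators by their maximum and summing from the leaves, we get
\begin{equation}\label{amplitude}
\mathbb A\le\tau^L\big(\max_{k,l}C_{kl}\big)^{I-L}\le K^I .
\end{equation}
This holds for $\mu=0$. For $\mu>0$ it gives $\mathbb A=O(j^{L-2I})$, where the bound of \cite{GJW} is $O(j^{2L-2I})$.

\subsection{Gaussian bounds at arbitrary coupling}\label{s32}

We use the following case of the Brascamp--Lieb inequality \cite{BL}. If a smooth function $U$ on $\mathbb R^n$ has Hessian at least $A$, a constant positive definite matrix, then the variance of $v\cdot x$ in the measure proportional to $e^{-U}dx$ is at most $v\cdot A^{-1}v$.

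Fix all fields except $\phi_\alpha$. As a function of $\phi_\alpha$, $V$ is the sum of a constant, a non-negative quadratic form and $4\Omega|\phi_\alpha|_4^4$. It is therefore even and convex. For hermitean $J$, let $f(t)$ be the logarithm of the conditional expectation of $e^{t\tr J\phi_\alpha}$. Evenness gives $f(0)=f'(0)=0$. A linear source does not change the Hessian, so $f''(t)\le\sum C_{kl}|J_{kl}|^2$ for all $t$. Averaging over the other fields, we obtain for every $h\ge0$
\begin{equation}\label{gauss}
\av{e^{\tr J\phi_\alpha}}\le\exp\Big(\frac12\sum_{k,l}C_{kl}|J_{kl}|^2\Big).
\end{equation}
The commutator $[\phi_\alpha,\phi_\beta]$ is also linear in $\phi_\alpha$, and $S$ contains $2h|[\phi_\alpha,\phi_\beta]|_2^2$. The same argument gives a bound which involves neither $M$ nor $\mu$:
\begin{equation}\label{curv}
\av{e^{\tr(iJ[\phi_\alpha,\phi_\beta])}}\le e^{|J|_2^2/8h}.
\end{equation}

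The sub-Gaussian bound \eqref{gauss} implies $\|\phi_e\|_p\le K_0\sqrt{pC_e}$ for $p\ge1$, with $K_0$ an absolute constant. Using \eqref{decay}, and also \eqref{gauss} with $J$ diagonal, we get
\begin{equation}\label{tempered}
\|\phi_{\alpha,kl}\|_p\le K\sqrt p\;u(k-l),\qquad \Big\|\sum_kf_k\phi_{\alpha,kk}\Big\|_2^2\le K\sum_k|f_k|^2 .
\end{equation}
By the H\"older and Minkowski inequalities, the first bound gives
\begin{equation}\label{products}
\|(\phi_{\alpha_1}\cdots\phi_{\alpha_r})_{kl}\|_p\le Kp^{r/2}\,u_r(k-l),\qquad r=2,3,
\end{equation}
even if each entry in the matrix product is replaced by its modulus.

\subsection{Finiteness of the correlation functions and their remainders}\label{s33}

Odd correlation functions vanish. Let $G_q(e_1,\dots,e_{2q})=\av{\phi_{e_1}\cdots\phi_{e_{2q}}}$, with $G_0=1$. At fixed $j$ this is a smooth function of $h\ge0$. Its Taylor coefficient $G_{q,n}$ at $h=0$ is the sum of the diagrams of order $n$. We set
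\begin{equation}
R_{q,n}=G_q-\sum_{r<n}h^rG_{q,r},\qquad [G]=\max_{e_1,\dots,e_{2q}}\frac{|G(e_1,\dots,e_{2q})|}{\prod_iu(k_i-l_i)},
\end{equation}
where $e_i=(\alpha_i,k_i,l_i)$. For a polynomial $f$, integration by parts gives
\begin{equation}
\av{\phi_ef}=C_e\Big\langle\frac{\partial f}{\partial\phi_{\bar e}}-hf\frac{\partial V}{\partial\phi_{\bar e}}\Big\rangle .
\end{equation}
Here $\partial V/\partial\phi_{\bar e}$ is the $(k,l)$ entry of a fixed homogeneous cubic polynomial in the fields. Taking $e=e_1$ and $f=\phi_{e_2}\cdots\phi_{e_{2q}}$, we find
\begin{equation}\label{SD}
G_q=A_qG_{q-1}-hB_qG_{q+1},
\end{equation}
with linear maps $A_q,B_q$ independent of $h$.

The map $A_q$ has $2q-1$ terms, each with a factor $C_{e_1}\delta_{e_i\bar e_1}$. By \eqref{decay}, $[A_qG]\le Kq[G]$. The map $B_q$ replaces the leg $e_1$ by three legs, sums over two indices and multiplies by $C_{e_1}$. Since $C_{kl}\,u_3(k-l)\le Ku(k-l)$, we have $[B_qG]\le K[G]$. Fix $K$ for which both bounds hold. Subtracting Taylor polynomials in \eqref{SD} gives, for $q,n\ge1$,
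\begin{equation}\label{rec}
[R_{q,n}]\le Kq\,[R_{q-1,n}]+Kh\,[R_{q+1,n-1}] .
\end{equation}
Moreover $R_{0,n}=0$ for $n\ge1$. By \eqref{tempered} and H\"older's inequality, $[R_{q,0}]\le K_1^q\,q!$ for some $K_1$, which we take at least $2K$. Put $K_2=2KK_1$. Then
\begin{equation}\label{rem}
[R_{q,n}]\le K_1^q\,(K_2h)^n\,(q+n)!
\end{equation}
follows by induction on $n$ and, at fixed $n$, on $q$: each term on the right of \eqref{rec} is at most half of the right-hand side of \eqref{rem}.

Dividing \eqref{rem} by $h^n$ and letting $h\to0$ bounds the coefficients $G_{q,n}$. In appendix \ref{appA} we extend the remainder estimate to complex $h$, which gives Borel summability. We have thus obtained:

\begin{result}{A}
In both cases \eqref{cases} there are $K_1,K_2,h_0>0$, depending only on $M,\mu,\Omega,\lambda$, such that for all $j$, all $h>0$, all $q\ge1$, $n\ge0$ and all external indices
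\begin{equation}
\Big|G_q-\sum_{r<n}h^rG_{q,r}\Big|\le K_1^q\,(K_2h)^n\,(q+n)!\;\prod_{i=1}^{2q}\frac1{1+|k_i-l_i|}.
\end{equation}
For $h<h_0$, $G_q$ is the Borel sum of its perturbation series, uniformly in $j$ and in the indices.
\end{result}

The case $n=0$ is the finiteness of the exact theory. At fixed $j$, $G_q$ is real analytic in $h>0$, so the perturbation series determines it at every coupling.

\subsection{Summation over the fuzzy spheres}\label{s34}

Normalize the partition function by the free one, $Z_j=\av{e^{-h_jV}}_0$, and put $v_j=\av V_0$. The $L^1$ and $L^2$ norms of a Gaussian polynomial of degree four are equivalent, with absolute constants \cite[Ch.~5]{Janson}. As $V\ge0$, this gives $\av{V^2}_0\le Kv_j^2$. Jensen's inequality and $e^{-t}\le1-t+t^2/2$ for $t\ge0$ then yield
\begin{equation}\label{logZ}
0\le\ln Z_j+h_jv_j\le K(h_jv_j)^2 .
\end{equation}

Let $p_j=\sum_k(\sum_lC_{kl})^2$ and $n_j=\sum_kC_{kk}^2$. By Wick's theorem, $\av{\tr\phi_\alpha^4}_0=2p_j+n_j$. For $\alpha\ne\beta$, one has $\av{\tr\phi_\alpha^2\phi_\beta^2}_0=p_j$ and $\av{\tr(\phi_\alpha\phi_\beta)^2}_0=n_j$. Hence
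\begin{equation}
v_j=2d\Big((d-1)(p_j-n_j)+\Omega\big((d+3)p_j+(d+1)n_j\big)\Big).
\end{equation}

Suppose $\mu>0$. Then $C_{kl}=j^{-2}c(k/j,l/j)(1+O(j^{-1}))$ uniformly in $k,l$, where
\begin{equation*}
\frac1{c(s,t)}=2\mu\lambda^2+\frac4{\lambda^2}\big((s-t)^2+\Omega(s+t)^2\big)
\end{equation*}
for $d=2$, and $1/c=2\mu\lambda^2$ for $d=3$. We have $n_j=O(j^{-3})$, and $p_j$ is evaluated by Riemann sums. The outcome is
\begin{equation}\label{vstar}
v_j=\frac{v_*}j+O(j^{-2}),\qquad v_*=2d\big(d-1+(d+3)\Omega\big)\int_{-1}^1\Big(\int_{-1}^1c(s,t)\,dt\Big)^2ds .
\end{equation}
Recall that $\sum_{0<j\le J}j^{-1}-2\ln J$ converges, since $j$ runs over $\frac{\mathbb N}2$.

Suppose $\mu=0$. Then $p_j-n_j\ge C_{k,k+1}^2$ for any $k$, so $v_j$ is bounded below by a positive constant for $j>0$. Since $-\ln Z_j$ increases with $h$, \eqref{logZ} gives $-\ln Z_j\ge K^{-1}\min(1,h_j)$. This is not summable for any of the three weights. Together with \eqref{logZ} and \eqref{vstar}, this proves:

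\begin{result}{B}
Let $g^2>0$ be arbitrary. If $\mu>0$ and $w(j)=j+1$ or $2j+1$, then $\sum_j\ln Z_j$ converges absolutely. If $\mu>0$ and $w=1$, then
\begin{equation}
\sum_{j\le J}\ln Z_j+\frac{g^2v_*}{4\pi\lambda^3}\ln J
\end{equation}
has a finite limit as $J\to\infty$. If $\mu=0$ and $d=2$, then $\sum_j\ln Z_j=-\infty$ for all three weights.
\end{result}

\subsection{The limit $j\to\infty$ at $\Omega>0$}\label{s35}

The original fields satisfy $\|\Phi^j_{\alpha,kl}\|_p\le K_0\sqrt{ph_jC_{kl}}$. Their correlation functions therefore tend to zero if $\mu>0$ or if $w(j)\to\infty$. From now on we consider the remaining case
\begin{equation}
d=2,\qquad\mu=0,\qquad w=1 .
\end{equation}
Then $h>0$ and $C_{kl}$ do not depend on $j$, and we allow the constants $K$ to depend on $h$. We take $j$ integer. For half-integer $j$, one replaces $\mathbb Z$ by $\mathbb Z+\frac12$.

For a finite interval $\mathcal I\subset\mathbb Z$, let $P_{\mathcal I}$ be the measure defined by \eqref{action} with indices in $\mathcal I$. Subsection \ref{s32} applies to it without change. Extending the fields by zero, we view $P_{\mathcal I}$ as a measure on pairs of infinite hermitean matrices, with the product topology.

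Call a probability measure on this space \emph{tempered} if it obeys \eqref{tempered} for some $K$. For a finite symmetric set $E\subset\mathbb Z^2$, let $S_E$ be the sum of the monomials of $S$ which contain an entry indexed by $E$. It is a polynomial in these entries. Under a tempered measure, its coefficients converge absolutely in every $L^p$, by \eqref{products}. We say that the measure is \emph{Gibbs} if, for every $E$, the conditional density of the entries in $E$ given the others is proportional to $e^{-S_E}$. A Gibbs measure is never Gaussian, because $S_E$ has degree exactly four when $E=\{0,1\}^2$.

Let us check that, for any $\Omega\ge0$, the limit points of $P_{\mathcal I}$ as $\mathcal I\uparrow\mathbb Z$ are tempered Gibbs measures. By \eqref{tempered}, the family is tight, its limit points are tempered, and all moments converge along weakly convergent sequences. Let $\eta$ be a pair of hermitean matrices supported in $E$, and put $\delta_\eta(\phi)=S_E(\phi+\eta)-S_E(\phi)$. When $E\subset\mathcal I^2$, a translation of the integration variable gives
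\begin{equation}\label{shift}
\big\langle f(\phi)\min(1,e^{-\delta_\eta(\phi)})\big\rangle=\big\langle f(\phi-\eta)\min(1,e^{-\delta_{-\eta}(\phi)})\big\rangle
\end{equation}
for bounded continuous $f$ depending on finitely many entries. The series $\delta_{\pm\eta}$ are approximated in probability by their partial sums, uniformly in $\mathcal I$. Hence \eqref{shift} holds for each limit point $P$, and then for all measurable $f\ge0$. Replace $f$ by $f\max(e^{S_E(\phi)},e^{S_E(\phi+\eta)})$. The identity now says that $e^{S_E}P$ is invariant under translations of the entries in $E$, which is the Gibbs property.

It remains to show that there is only one limit point. For $\Omega>0$ this is short. One has $C_{kl}\le K(1+k^2+l^2)^{-1}$, hence $\sum_lC_{kl}\le Ku(k)$, so $p_j$ and $n_j$ are bounded. Let $P^0$ be the free measure on infinite matrices and $\Pi_j$ the projector on the indices $|k|\le j$. The norms $|\Pi_j\phi_\alpha\Pi_j|_4$ increase with $j$ and have bounded fourth moments under $P^0$. Therefore $\phi_\alpha$ is almost surely in the Schatten class of order four, and $\Pi_j\phi_\alpha\Pi_j\to\phi_\alpha$ in that norm. It follows that $V(\Pi_j\phi\Pi_j)\to V(\phi)<\infty$. By dominated convergence, $P_j$ tends to the measure proportional to $e^{-hV}P^0$.

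\subsection{The limit $j\to\infty$ at $\Omega=0$}\label{s36}

At $\Omega=0$ the interaction is $V=2|[\phi_1,\phi_2]|_2^2$, and the action is invariant under $(k,l)\mapsto(k+1,l+1)$. The mean of $V$ grows like $N$, so the previous argument fails. We face the thermodynamic limit of a chain with couplings decaying like $|k-l|^{-2}$. Such a decay can produce a phase transition in one dimension \cite{FS}. We show that the tempered Gibbs measure is nevertheless unique for every $h$.

Let $W=\{-n,\dots,n\}$ and split the fields according to $\mathbb Z=W\cup W^c$:
\begin{equation}
\phi_\alpha=\begin{pmatrix}\psi_\alpha&z_\alpha\\ z_\alpha^\dag&\chi_\alpha\end{pmatrix}.
\end{equation}
Computing the blocks of $[\phi_1,\phi_2]$, one finds $S_{W\times W}=S(\psi)+2hT$. Here $S(\psi)$ is the action \eqref{action} on $W$, and
\begin{align}
T={}&2\re\tr\big([\psi_1,\psi_2]^\dag(z_1z_2^\dag-z_2z_1^\dag)\big)+2|\psi_1z_2-\psi_2z_1|_2^2\nonumber\\
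&+4\re\tr\big((\psi_1z_2-\psi_2z_1)^\dag(z_1\chi_2-z_2\chi_1)\big).\label{T}
\end{align}
The free expectation of $T$ grows like $\ln n$, but the responsible term depends on $\psi$ alone. To isolate it, set
\begin{equation}\label{Un}
Q_n(\psi)=2\sum_{k\in W,\,l\notin W}C_{kl}\,(\psi_1^2+\psi_2^2)_{kk},\qquad U_n=2h(T-Q_n).
\end{equation}
Let $\nu_n$ be the probability measure proportional to $e^{-S(\psi)-2hQ_n(\psi)}d\psi$. Since $Q_n$ is a sum of non-negative quadratic forms in $\psi_1$ and in $\psi_2$, subsection \ref{s32} shows that $\nu_n$ obeys \eqref{tempered} uniformly in $n$.

Let $P$ be a tempered Gibbs measure and $P^{z,\chi}$ the corresponding law of $(z,\chi)$. The Gibbs property reads
\begin{equation}\label{DLR}
P=\frac{e^{-U_n}}{Y_n(z,\chi)}\;\nu_n\otimes P^{z,\chi},\qquad Y_n=\int e^{-U_n}d\nu_n .
\end{equation}
We prove in appendix \ref{appB} that for every $\varepsilon>0$ there is $t$ such that, for all $n$,
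\begin{equation}\label{tight}
P(|U_n|>t)\le\varepsilon,\qquad(\nu_n\otimes P^{z,\chi})(|U_n|>t)\le\varepsilon .
\end{equation}
Where $Y_n>2e^t$, the conditional $P$-probability of $|U_n|\le t$ given $(z,\chi)$ is less than $\frac12$, by \eqref{DLR}. Hence $P(Y_n>2e^t)\le2\varepsilon$. Restrict \eqref{DLR} to the set where $|U_n|\le t$ and $Y_n\le2e^t$. For any event $A$ depending on $\psi$ only, this gives $P(A)\ge\frac12e^{-2t}(\nu_n(A)-3\varepsilon)$. With $\varepsilon=\frac1{12}$ we get a constant $c_P>0$, independent of $n$, such that
\begin{equation}\label{contig}
\nu_n(A)\ge\tfrac12\quad\Longrightarrow\quad P(A)\ge c_P .
\end{equation}

Suppose now that $P\ne P'$ are two tempered Gibbs measures. They have the same conditional laws. So, for each finite $E$, the density $dP/d(P+P')$ has a version which does not depend on the entries in $E$. The normalized positive and negative parts $P^\pm$ of $P-P'$ are therefore Gibbs measures. They are tempered, being dominated by multiples of $P$ and $P'$, and they are mutually singular. Hence there are events $A_n$, depending only on the entries in $W\times W$, with $P^+(A_n)\to0$ and $P^-(A_n^c)\to0$. One of $A_n$, $A_n^c$ has $\nu_n$-measure at least $\frac12$, which contradicts \eqref{contig}.

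Thus $P_{\mathcal I}$ converges as $\mathcal I\uparrow\mathbb Z$, and the limit is invariant under the shift of indices. For any $\Omega\ge0$, the bounds of subsection \ref{s33} and appendix \ref{appA} are uniform in $j$. They imply convergence of the Taylor coefficients and, by Vitali's theorem, convergence for complex $h$, so they hold for the limit as well. We conclude:

\begin{result}{C}
Let $d=2$, $\mu=0$, $w=1$, $M>0$ and $\Omega\ge0$. For every $g^2>0$, the measures $P_j$ and all their correlation functions converge as $j\to\infty$ along the integers, and also along the half-integers. The limit is a non-Gaussian Gibbs measure, for which Result A remains valid. At $\Omega=0$ it is the only tempered Gibbs measure and is shift invariant; in particular the two limits then agree after relabelling the indices.
\end{result}

\subsection{Removal of the mass term}\label{s37}

Let $P^M$ be the limit measure at $\Omega=0$, with $0<M\le1$. In this subsection the constants $K$ do not depend on $M$. Write $\xi_k=(\phi_{1,kk},\phi_{2,kk})\in\mathbb R^2$ for the diagonal entries and $\phi'$ for the off-diagonal part of $\phi$. For $k\ne l$ we have $C_{kl}\le\lambda^2/(4(k-l)^2)$. So the first bound in \eqref{tempered}, and \eqref{products}, hold for $\phi'$ uniformly in $M$.

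At $M=0$ the action is invariant under a common translation of all the $\xi_k$, so only their differences are meaningful. In the free theory these diverge, since $\av{|\xi_m-\xi_0|^2}_0=2/M$ for $m\neq0$. We show that the interaction confines them. The method is a free energy bound, of a kind commonly used for random surfaces \cite{Sheffield}.

We start at finite $j$. With $v\wedge\phi_{kl}=v_1\phi_{2,kl}-v_2\phi_{1,kl}$, one has
\begin{equation}\label{split}
[\phi_1,\phi_2]_{kl}=(\xi_k-\xi_l)\wedge\phi_{kl}+[\phi_1',\phi_2']_{kl}.
\end{equation}
Let $S_0'$ be the free action of $\phi'$. The inequality $2|x+y|^2\ge|x|^2-2|y|^2$ gives
\begin{equation}\label{S1}
S\ge S_1-2h|[\phi_1',\phi_2']|_2^2,\qquad S_1=S_0'+h\sum_{k\ne l}|(\xi_k-\xi_l)\wedge\phi_{kl}|^2 .
\end{equation}
At fixed $\xi$, $S_1$ is quadratic in $\phi'$ and the pairs $k<l$ decouple. With $\mathcal Z'=\int e^{-S_0'}d\phi'$,
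\begin{equation}
\int e^{-S_1}d\phi'=\mathcal Z'e^{-\mathcal E(\xi)},\qquad\mathcal E(\xi)=\sum_{k<l}\ln\Big(1+\frac{h|\xi_k-\xi_l|^2}{\Lambda_{kl}}\Big).
\end{equation}
If $\rho(\xi)$ is a probability density, then so is $\rho\,e^{\mathcal E-S_1}/\mathcal Z'$. The relative entropy of $P_j$ with respect to it is non-negative. With $\mathcal Z=\int e^{-S}d\phi$ and \eqref{S1}, this gives
\begin{equation}\label{entropy}
\av{\mathcal E}\le2h\big\langle|[\phi_1',\phi_2']|_2^2\big\rangle+\ln\frac{\mathcal Z'}{\mathcal Z}-\av{\ln\rho}.
\end{equation}

The first term is at most $KN$, by \eqref{products} and $u_2\in\ell^2$. For the second, restrict the diagonal entries in $\mathcal Z$ to $[-\frac12,\frac12]$. Apply Jensen's inequality, with $\xi$ uniform on this cube and $\phi'$ free. The average of $S-S_0'$ is at most $KN$, by the same estimate, so $\ln(\mathcal Z'/\mathcal Z)\le KN$. For $\rho$, we take $\xi_{-j}$ and the increments $\xi_{k+1}-\xi_k$ independent, each with density $\frac{\varepsilon^2}{2\pi}e^{-\varepsilon|v|}$.

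Now divide \eqref{entropy} by $N$ and let $j\to\infty$ at fixed $M$. Averages over $k$ of local quantities converge to expectations in $P^M$, because $P_{\mathcal I}\to P^M$ whenever both ends of $\mathcal I$ recede. Keep the terms of $\mathcal E$ with $l-k\le m_0$, and then let $m_0\to\infty$. With $c=h/(1+2\lambda^{-2})$ and expectations in $P^M$, we obtain
\begin{equation}\label{Sigma}
\Sigma:=\sum_{m\ge1}\Big\langle\ln\Big(1+\frac{c|\xi_m-\xi_0|^2}{m^2}\Big)\Big\rangle\le K+\ln\frac{2\pi}{\varepsilon^2}+\varepsilon\av{|\xi_1-\xi_0|}.
\end{equation}
The right-hand side is finite, since $M>0$.

Conversely, $\Sigma$ controls the increments. Put $t=\frac12\sqrt c\,|\xi_m-\xi_0|$. For each $n>m$, one of $|\xi_n-\xi_0|$ and $|\xi_n-\xi_m|$ is at least $\frac12|\xi_m-\xi_0|$. By shift invariance, $\sum_{n>m}\av{\ln(1+t^2/n^2)}\le2\Sigma$. On the other hand,
\begin{equation*}
\sum_{n>m}\ln\Big(1+\frac{t^2}{n^2}\Big)\ge\sum_{n>m}\frac{t^2}{(t+n)^2}\ge\frac{t^2}{t+m+1},
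\end{equation*}
and the last function is convex in $t$. Hence $t_m=\av t$ satisfies
\begin{equation}\label{tm}
\frac{t_m^2}{t_m+m+1}\le2\Sigma .
\end{equation}
Take $m=1$ and $\varepsilon=\sqrt c/8$. Then \eqref{Sigma} and \eqref{tm} give $t_1-2\le K+t_1/2$. So $t_1\le K$ and $\Sigma\le K$, and \eqref{tm} yields $t_m\le K\sqrt m$. The laws of $\phi'$ and of the differences $\xi_k-\xi_l$ are therefore tight as $M\to0$.

It remains to pass to the limit in \eqref{shift}, for $f$ depending on these variables. The mass term in $\delta_\eta$ is $O(\sqrt M)$ in $L^2$. The interaction contributes $4h\re\tr([\phi_1,\phi_2]^\dag D)+2h|D|_2^2$, where $D=[\phi_1+\eta_1,\phi_2+\eta_2]-[\phi_1,\phi_2]$. Outside a finite block, $D$ is supported on finitely many rows and columns. There it is linear in $\phi'$, with $\|D_{kl}\|_p=O(|k-l|^{-1})$. We use \eqref{split}, the bound on $t_m$, the estimate $u_2(m)=O(|m|^{-1/2})$ and H\"older's inequality. They show that the moment of order $\frac34$ of the term $(k,l)$ of this series is $O(|k-l|^{-9/8})$, uniformly in $M$. This is summable, so the partial sums of $\delta_\eta$ converge in probability uniformly in $M$, and \eqref{shift} holds in the limit with $M=0$. We arrive at:

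\begin{result}{D}
Let $d=2$, $\mu=\Omega=0$, $w=1$ and $g^2>0$. Uniformly in $0<M\le1$, all correlation functions of the off-diagonal entries and of $[\phi_1,\phi_2]$ are bounded in $P^M$, and
\begin{equation}
\av{|\phi_{\alpha,kk}-\phi_{\alpha,ll}|}\le K\sqrt{|k-l|}.
\end{equation}
Modulo the addition of multiples of the identity to the fields, the family $P^M$ is tight. Its limit points as $M\to0$ are non-Gaussian Gibbs measures for the pure commutator action with $\Phi_3=\theta_3$.
\end{result}

\section{Discussion}\label{s4}

The finiteness found in \cite{GJW} holds for the exact theory, and it has a different origin from the one proposed there. Two features suffice:
\begin{enumerate}[i)]
\item the background $\theta_3$ makes the propagator decay like $|k-l|^{-2}$, which is summable along each index line;
\item the action is even and convex in each field separately, which carries this decay over to the interacting measure.
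\end{enumerate}
The harmonic term is what makes the vacuum energy summable over the spheres, but it also forces the fields to vanish as $j\to\infty$. Without it, and for the canonical trace, an interacting limit is reached with no renormalisation of the field, the mass or the coupling. In the commutator model, the interaction also removes the infrared divergence of the free theory, an effect which cannot be seen at any finite order.

Our statements for $\mu=0$ concern the gauge-fixed model of \cite{GJW}. They should not be transferred to the three-matrix integral, whose planar one-loop self-energy grows like $N/M$ when $\mu=0$ and $w=1$. For $\mu>0$, Results A and B hold for that integral too, and so do not depend on imposing $\Phi_3=\theta_3$.

We have not proved that the massless limit point is unique, nor that its diagonal increments have moments beyond the first. The cubic Chern--Simons term is also excluded, as it is from the finiteness theorem of \cite{GJW}, because it destroys the evenness in ii). Including it would be a first step towards a non-perturbative treatment of the vacuum studied in \cite{GVW}.

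\appendix

\section{Complex coupling and Borel summation}\label{appA}

We first show that $G_q$ has a bounded holomorphic extension to a sector
\begin{equation}
\mathcal D=\{0<|h|\le h_0,\ |\arg h|\le3\pi/4\},
\end{equation}
with $h_0$ independent of $j$ and $q$. We use the loop vertex expansion \cite{Riv,GK}. The additional input is the trace norm bound \eqref{norms}, which replaces the usual factor $1/N$ in the coupling.

\paragraph{Intermediate fields.} Write $V=\sum_s\tr O_s^2$, where the $O_s$ are the hermitean matrices $i[\phi_\alpha,\phi_\beta]$ and $\sqrt\Omega\{\phi_\alpha,\phi_\beta\}$. Let $\sigma_s$ be independent hermitean matrices with weight $e^{-\tr\sigma_s^2/2}$ and expectation $\mathbb E$. With $\kappa=i\sqrt{2h}$, one has $e^{-hV}=\mathbb E\exp(\kappa\sum_s\tr\sigma_sO_s)$.

On $\mathbb M_N(\mathbb C)^d$ put $(\phi,\phi')=\sum_\alpha\tr\phi_\alpha\phi'_\alpha$, and define the symmetric operator $H(\sigma)$ by $\sum_s\tr\sigma_sO_s=\frac12(\phi,H(\sigma)\phi)$. Its blocks are fixed linear combinations of left and right multiplications by the $\sigma_s$. Let $C$ be the entrywise multiplication by $C_{kl}$, and set
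\begin{equation*}
\hat H=C^{1/2}HC^{1/2},\qquad\mathcal R=(1-\kappa\hat H(\sigma))^{-1},\qquad\mathcal L=-\tfrac12\tr\ln(1-\kappa\hat H(\sigma)),
\end{equation*}
the last trace being that of an operator on $\mathbb M_N(\mathbb C)^d$. Since $\hat H(\sigma)$ is self-adjoint, $|\mathcal R|_\infty\le1/\cos\frac{3\pi}8\le3$ for $|\arg h|\le3\pi/4$.

Let $J_e$ be the matrix unit with $(J_e,\phi)=\phi_e$. For $h>0$, integrate over $\phi$. Then $G_q$ becomes a sum over the pairings of its legs of the ratios
\begin{equation}\label{ratio}
\frac{\mathbb E\,\Gamma_1\cdots\Gamma_q\,e^{y\mathcal L}}{\mathbb E\,e^{y\mathcal L}}\quad\text{at }y=1,
\end{equation}
where each pair $\{e,e'\}$ contributes a factor $\Gamma=(C^{1/2}J_e,\mathcal RC^{1/2}J_{e'})$.

\paragraph{Vertex bounds.} Extend $\hat H$ linearly to families $A=(A_s)$ of complex matrices, with $|A|_\infty=\max_s|A_s|_\infty$ and $|A|_1=\sum_s|A_s|_1$. We claim that
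\begin{equation}\label{norms}
|\hat H(A)|_\infty\le K|A|_\infty,\qquad|\hat H(A)|_1\le K|A|_1 .
\end{equation}
The first bound is clear. For the second, the singular value decomposition reduces the problem to the multiplication by $ab^\dag$, with $a,b$ unit vectors. Left multiplication by $ab^\dag$ is a sum of rank one operators, one for each column $l$. Placed between two factors $C^{1/2}$, it has trace norm at most
\begin{equation*}
\sum_l\Big(\sum_kC_{kl}|a_k|^2\Big)^{1/2}\Big(\sum_kC_{kl}|b_k|^2\Big)^{1/2}\le\tau ,
\end{equation*}
by the Cauchy--Schwarz inequality. Right multiplication is treated in the same way.

The $r$-th derivative of $\mathcal L$ in the directions $A_1,\dots,A_r$ is a sum of $(r-1)!$ terms of the form $\frac12\kappa^r\tr(\mathcal R\hat H(A_1)\cdots\mathcal R\hat H(A_r))$. That of $\Gamma$ is a sum of $r!$ similar open chains. So for $f=\mathcal L$ or $\Gamma$ and $r\ge1$, uniformly in $\sigma$,
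\begin{equation}\label{vertex}
|D^rf[A_1,\dots,A_r]|\le K\,r!\,(K|\kappa|)^r\,|A_1|_1\prod_{i\ge2}|A_i|_\infty .
\end{equation}
For $f=\Gamma$, this also holds with $|A_1|_\infty$ in place of $|A_1|_1$, and $|\Gamma|\le K$.

\paragraph{Sum over trees.} The forest formula \cite{BK,AR} expresses the joint cumulant of smooth functions of a Gaussian vector, with polynomially bounded derivatives, as
\begin{equation}
\cum(f_1,\dots,f_m)=\sum_{\mathcal T}\mathbb E_{\mathcal T}\Big[\prod_{\{a,b\}\in\mathcal T}\nabla_a\cdot\nabla_b\;\prod_{a=1}^mf_a(\sigma^a)\Big].
\end{equation}
The sum runs over the trees on $\{1,\dots,m\}$, and $\mathbb E_{\mathcal T}$ is a probability measure on $m$ copies of $\sigma$ which depends only on $\mathcal T$. In our case $\nabla_a\cdot\nabla_b=\sum_{s,k,l}\partial^2/\partial\sigma^a_{s,kl}\partial\sigma^b_{s,lk}$.

Let each $f_a$ be $\mathcal L$ or a $\Gamma$, with at least one $\Gamma$, and root the tree at a $\Gamma$. Contract the edges starting from the leaves. By \eqref{vertex}, each subtree defines a linear form $A\mapsto\sum_s\tr A_sB_s$ which is bounded for the trace norm. By duality this bounds $|B|_\infty$, and $B$ is then inserted in a derivative of the parent vertex. A tree with degrees $r_a$ therefore contributes at most $K^m|h|^{m-1}\prod_ar_a!$.

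For $m\ge2$ there are $(m-2)!/\prod_a(r_a-1)!$ trees with given degrees. There are at most $4^m$ degree sequences, and $\prod_ar_a\le2^m$. Thus
\begin{equation}\label{cumbound}
|\cum(f_1,\dots,f_m)|\le K^m|h|^{m-1}m! .
\end{equation}
For small $y$, the ratio \eqref{ratio} is the sum over the partitions of $\{1,\dots,q\}$ of the products, over the parts $\pi$, of
\begin{equation*}
\sum_{n\ge0}\frac{y^n}{n!}\cum\big((\Gamma_i)_{i\in\pi},\underbrace{\mathcal L,\dots,\mathcal L}_{n}\big).
\end{equation*}
Take $h_0=1/(4K)$, with $K$ from \eqref{cumbound}. These series then converge uniformly for $|y|\le2$ and $h\in\mathcal D$. The numerator and denominator of \eqref{ratio} are entire in $y$, and for $h>0$ the denominator equals $Z_j>0$ at $y=1$. So the series at $y=1$ represent $G_q$ for $0<h\le h_0$. They extend it to a function continuous on $\mathcal D$, holomorphic inside, and bounded by a constant $K(q)$ independent of $j$ and of the indices.

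\paragraph{Remainders.} We now propagate \eqref{rem} away from the real axis, following \cite{FZ}. We give the argument to make the uniformity visible. By \eqref{rem}, $|G_{q,n}|\le K(q)(2K_2)^nn!$. Hence $\mathcal B(t)=\sum_nG_{q,n}t^n/n!$ converges for $|t|<1/(2K_2)$. For $0\le\arg h\le3\pi/4$ define
\begin{equation*}
\tilde G(h)=\frac1h\int_0^{t_0}e^{-t/h}\mathcal B(t)\,dt,\qquad t_0=\frac{e^{3i\pi/8}}{4K_2}.
\end{equation*}
On the ray through $t_0$ we have $\re(t/h)\ge|t/h|/3$ and
\begin{equation*}
\Big|\mathcal B(t)1_{|t|\le|t_0|}-\sum_{r<n}G_{q,r}\frac{t^r}{r!}\Big|\le2K(q)\,(4K_2|t|)^n .
\end{equation*}
Integration along this ray gives
\begin{equation}\label{gevrey}
\Big|\tilde G-\sum_{r<n}G_{q,r}h^r\Big|\le K(q)\,K^n\,n!\,|h|^n .
\end{equation}
Compare with \eqref{rem} and optimize over $n$. This gives $|G_q-\tilde G|\le K(q)e^{-b/h}$ for real $h$, with $b>0$ independent of $j$.

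The function $(G_q-\tilde G)\exp(be^{i\pi/4}/h)$ is then bounded by $K(q)$ on the boundary of the upper half of $\mathcal D$. It grows at most like $e^{b/|h|}$, and the opening angle is less than $\pi$. By the Phragm\'en--Lindel\"of principle, the same bound holds inside. For $0\le\arg h\le\pi/2$ we deduce
\begin{equation*}
|G_q-\tilde G|\le K(q)\,e^{-b/(\sqrt2|h|)}\le K(q)\,n!\,(\sqrt2|h|/b)^n .
\end{equation*}
So $G_q$ itself obeys \eqref{gevrey} there, and likewise for $-\pi/2\le\arg h\le0$. By the Nevanlinna--Sokal theorem \cite{Sokal}, a function which is holomorphic in the disc $\re(1/h)>1/h_0$ and obeys such a bound is the Borel sum of its Taylor series in that disc.

\section{Energy across the boundary of an interval}\label{appB}

We prove \eqref{tight}. Constants may depend on $P$ but not on $n$. The label $e=(\alpha,k,l)$ now runs over $k\in W$, $l\notin W$. At most $|m|$ such pairs $(k,l)$ have $l-k=m$. Let $\gamma$ be the free law of $z$, under which the $z_e$ are independent complex Gaussians of variance $C_e$. Consider the two measures
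\begin{equation}
\tilde P_1=P^{\psi,\chi}\otimes\gamma,\qquad\tilde P_2=\nu_n\otimes P^\chi\otimes\gamma ,
\end{equation}
where superscripts denote marginals. Under each of them, $\psi$ and $\chi$ obey \eqref{tempered}, and the series \eqref{T} converges absolutely in $L^2$. We first bound $U_n$ under $\tilde P_1$ and $\tilde P_2$, and then compare these measures with those in \eqref{tight}.

\paragraph{Fluctuation in $z$.} By \eqref{T}, $T=\sum\bar z_eA_{ee'}z_{e'}$ is a hermitean form in $z$. Each $A_{ee'}$ is a fixed linear combination of terms $(\psi_\alpha\psi_\beta)_{kk'}\delta_{ll'}$ and $\psi_{\alpha,kk'}\chi_{\beta,l'l}$. Since $u,u_2\in\ell^2$, we have $\sum_{e'}\av{|A_{ee'}|^2}\le K$. Let $\bar T$ be the average of $T$ over $\gamma$. Wick's theorem and $2C_eC_{e'}\le C_e^2+C_{e'}^2$ give
\begin{equation}
\av{(T-\bar T)^2}=\sum_{e,e'}C_eC_{e'}\av{|A_{ee'}|^2}\le K\sum_eC_e^2\le K\sum_m|m|\,u(m)^4\le K .
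\end{equation}

\paragraph{Average over $z$.} From \eqref{T} and \eqref{Un},
\begin{equation}\label{mean}
\bar T-Q_n=-4\sum_\alpha\sum_{k\in W,\,l\notin W}C_{kl}\,\psi_{\alpha,kk}\,\chi_{\alpha,ll}.
\end{equation}
A term by term estimate would give $\ln n$. Instead, with $\omega^2=M\lambda^2/2$, we write
\begin{equation*}
C_{kl}=\frac{\lambda^2}4\int_0^\infty e^{-s|k-l|}\,\frac{\sin\omega s}\omega\,ds .
\end{equation*}
For $l>n$ the exponential factorizes as $e^{-s(n+\frac12-k)}\,e^{-s(l-n-\frac12)}$. As sequences in $k$ and in $l$, both factors have squared $\ell^2$ norm at most $1/(2\sinh s)$. The case $l<-n$ is symmetric. The Cauchy--Schwarz inequality and the second bound in \eqref{tempered} now give
\begin{equation}
\av{|\bar T-Q_n|}\le K\int_0^\infty\frac{s\,ds}{\sinh s}\le K .
\end{equation}
Hence $\av{|U_n|}\le K$ under $\tilde P_1$ and under $\tilde P_2$.

\paragraph{Comparison of the measures.} Let $\mathcal H(\cdot|\cdot)$ denote relative entropy. Fix a finite set $E$ of labels $e$. Under $P$, the conditional law of $z_E$ given all other entries has a density proportional to $e^{-hV}$ with respect to its free law, where only the monomials containing $z_E$ are kept. By the Gaussian logarithmic Sobolev inequality \cite{Gross} and \eqref{products}, the mean of the corresponding relative entropy is at most
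\begin{equation}
h^2\sum_{e\in E}C_e\Big\langle\Big|\frac{\partial V}{\partial\bar z_e}\Big|^2\Big\rangle\le K\sum_m|m|\,u(m)^2\,u_3(m)^2\le K .
\end{equation}
By convexity of the relative entropy, the same bound holds when one conditions on $(\psi,\chi)$ only. Taking the supremum over $E$ gives $\mathcal H(P|\tilde P_1)\le K$. Relative entropy decreases under passage to marginals, so also
\begin{equation*}
\mathcal H(\nu_n\otimes P^{z,\chi}|\tilde P_2)=\mathcal H(P^{z,\chi}|\gamma\otimes P^\chi)\le K .
\end{equation*}
Finally, any two probability measures and any event $A$ satisfy
\begin{equation*}
P'(A)\,\ln\frac1{\tilde P(A)}\le\ln2+\mathcal H(P'|\tilde P).
\end{equation*}
Take $A=\{|U_n|>t\}$, for which $\tilde P_1(A)$ and $\tilde P_2(A)$ are at most $K/t$. Both probabilities in \eqref{tight} are then $O(1/\ln t)$ as $t\to\infty$, uniformly in $n$.

\end{document}
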